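\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Light reflection is linear optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 78A05; 90C05, 49N15}
\keywords{Near field reflector, linear optimization, generated Jacobian equation}

\begin{abstract}
We prove that the near field reflector problem becomes a linear optimization problem once the length of a light path is taken as an additional variable. The source and the target are arbitrary compactly supported measures, and we find the necessary and sufficient condition for the minimum to be attained. We also derive the dual problem and an approximation by finite linear programs.
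\end{abstract}

\maketitle

\section{Introduction}

The far field reflector problem is an optimal transportation problem \cite{GlO,W}, and can therefore be solved by linear programming. For a target at finite distance, Liu \cite{L} proposed instead to maximize a nonlinear functional under a nonlinear constraint. The near field problem has since become the model example of a generated Jacobian equation \cite{GK,Tr}. Such equations are generally regarded as having no counterpart of Kantorovich's problem, see for instance \cite[\S2.5]{Tu}. Indeed, Graf and Oliker \cite{GO} showed that a near field reflector need not optimize the natural analogue of Kantorovich's functional, and Mingazov \cite{M} recently showed that no cost function reproduces the near field ray mappings. Our aim is to prove that the problem is nevertheless linear, at the price of one more scalar variable.

Place a point source at the origin $O$ of $\mathbb R^{n+1}$, $n\ge1$. The emitted light and the required illumination are Borel probability measures $\mu$ and $\nu$, with compact supports $\Omega\subset\mathbb S^n$ and $\Omega^*\subset\mathbb R^{n+1}$. We assume only that $\Omega$ is not a single point. A ray that reaches $Y$ by way of $Z$ makes the detour
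\[
D(Z,Y)=|Z|+|Z-Y|-|Y|.
\]
For $z>0$, the set $\{D(\cdot,Y)=z\}$ is an ellipsoid with foci $O,Y$ and radial function
\begin{equation}\label{eG}
G(X,Y,z)=\frac{z(z+2|Y|)}{2\left(z+|Y|-\langle X,Y\rangle\right)},\qquad X\in\mathbb S^n.
\end{equation}
For a reflector $\Gamma_\rho=\{X\rho(X):X\in\Omega\}$, with $\rho$ positive and continuous, put
\[
\rho^*(Y)=\max_{X\in\Omega}D(X\rho(X),Y),\qquad
T_\rho(X)=\{Y\in\Omega^*:D(X\rho(X),Y)=\rho^*(Y)\}.
\]
Thus $T_\rho(X)$ consists of the foci of the supporting ellipsoids at $X\rho(X)$. We call $\rho$ a \emph{weak solution} if some coupling $\gamma$ of $\mu$ and $\nu$ is carried by the graph of $T_\rho$, and we call $\gamma$ a \emph{plan} of $\rho$. For a density on a screen lit from one side, this is the notion used in \cite{KW,L}; see Lemma \ref{lA}.

A point $(X,Y,z)$ of $E=\Omega\times\Omega^*\times(0,\infty)$ represents the light path from $O$ to $Y$ by way of $XG(X,Y,z)$. A \emph{lift} of a weak solution $\rho$ is the image of one of its plans under $(X,Y)\mapsto(X,Y,\rho^*(Y))$. Let $\mathcal P(\mu,\nu)$ be the set of probability measures on $E$ whose first two marginals are $\mu$ and $\nu$. For $\pi\in\mathcal P(\mu,\nu)$ consider the conditional distribution functions
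\[
a_\pi(X,r)=\pi(G\le r\mid X),\qquad b_\pi(Y,s)=\pi(z\le s\mid Y).
\]
They depend linearly on $\pi$, because the marginals are fixed. Our constraint set is
\begin{equation}\label{eL}
\mathcal L=\left\{\pi\in\mathcal P(\mu,\nu):\ b_\pi(Y,z)\le a_\pi\big(X,G(X,Y,z)\big)\quad \mu\otimes\nu\otimes dz\text{-a.e.}\right\}.
\end{equation}
To fix the size of the reflector, choose a point $P\neq O$ with $X_0=P/|P|\in\Omega$, and set
\[
\mathcal L_P=\{\pi\in\mathcal L:\ \pi(z<D(P,Y))=0\},\qquad I(\pi)=\int_E z\,d\pi .
\]
Up to an additive constant, $I$ is the mean length of the light paths. We can now state our main theorem.

\begin{theorem}\label{t1}
\begin{itemize}
\item[(i)] A measure belongs to $\mathcal L$ if and only if it is an average $\int_0^1\pi_t\,dt$ of lifts of weak solutions. Every extreme point of $\mathcal L$ is such a lift.
\item[(ii)] The linear functional $I$ attains its infimum on $\mathcal L_P$ if and only if
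\begin{equation}\label{eH}
\mu(\{X_0\})+\nu(\{tP:t\ge1\})<1.
\end{equation}
\item[(iii)] If \eqref{eH} holds, the minimizers are exactly the lifts of a single weak solution $\rho$. The reflector $\Gamma_\rho$ passes through $P$, and $\rho$ is the pointwise least weak solution with $\rho(X_0)\ge|P|$.
\end{itemize}
\end{theorem}

In particular, the reflection points of any minimizer fill out a reflector that solves the problem. Condition \eqref{eH} holds for every $P$ as soon as $\mu$ has no atoms and $\nu$ is not carried by a half-line from $O$.

In \cite[Theorem 1.1]{L}, the measures have bounded positive densities, the directions of $\Omega^*$ are separated from $\Omega$, and one maximizer of a nonlinear problem is asserted to be a solution. In Theorem \ref{t1} the problem is linear, all its minimizers are identified, and those hypotheses are replaced by the sharp condition \eqref{eH}. We do not use the result of \cite{L}. Its functional involves an arbitrary fixed coupling, and we show in Proposition \ref{p1} that its conclusion can fail for the product coupling. Weak solutions were constructed by supporting ellipsoids in \cite{KO,KW}. In \cite{KW} they pass through a given point, provided that the point is far enough away or that the separation hypothesis holds.

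There is also a dual problem for potential functions. For $\lambda\in C_c(E)$, $\lambda\ge0$, let
\begin{align*}
A_\lambda(X,r)&=\iint_{\{G(X,Y,z)\ge r\}}\lambda(X,Y,z)\,dz\,d\nu(Y),\\
B_\lambda(Y,s)&=\iint_{\{z\ge s\}}\lambda(X,Y,z)\,dz\,d\mu(X),\\
\Lambda_\lambda(X,Y,z)&=A_\lambda\big(X,G(X,Y,z)\big)-B_\lambda(Y,z).
\end{align*}

\begin{theorem}\label{t2}
Assume \eqref{eH}. For every sufficiently small $\varepsilon>0$,
\[
\min_{\mathcal L_P}I=\sup\left\{\int\varphi\,d\mu+\int\psi\,d\nu\right\},
\]
where the supremum is over all $\varphi\in C(\Omega)$, $\psi\in C(\Omega^*)$ and $0\le\lambda\in C_c(E)$ such that
\begin{equation}\label{edual}
\varphi(X)+\psi(Y)+\Lambda_\lambda(X,Y,z)\le z\quad\text{whenever } z\ge\max\{\varepsilon,D(P,Y)\}.
\end{equation}
\end{theorem}

To discretize, choose for each $N$ points $X_1,\dots,X_N\in\Omega$ and $Y_1,\dots,Y_N\in\Omega^*$, with repetitions allowed, and a mesh size $h\in(0,1]$. Let $\mu_N,\nu_N$ be the empirical measures of these points and $W_1$ the Wasserstein distance. We make the choice so that
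\[
\delta_N=h+W_1(\mu,\mu_N)+W_1(\nu,\nu_N)\to0 .
\]
Restricting $z$ to a grid of mesh $h$ gives the linear program \eqref{eLP} below, with $O(N^2/h)$ variables and constraints.

\begin{theorem}\label{t3}
Assume \eqref{eH}. There are numbers $v_j>0$ such that, in every minimizer of \eqref{eLP}, all paths to $Y_j$ have $z=v_j$. Let $\rho_N=\min_jG(\cdot,Y_j,v_j)$. Every subsequence of $\{\rho_N\}$ has a further subsequence converging uniformly on $\Omega$ to a weak solution through $P$. If $\mu$ has a bounded density, there are couplings $\gamma_N$ of $\mu$ and $\nu$ with
\begin{equation}\label{erate}
\int\dist\big(Y,\mathcal R_N(X)\big)\,d\gamma_N\le C\sqrt{\delta_N},
\end{equation}
where $\mathcal R_N(X)$ is the ray reflected by $\Gamma_{\rho_N}$ at $X\rho_N(X)$, and $C$ is independent of $N$.
\end{theorem}

The idea behind \eqref{eL} comes from the theory of stable marriages. Vande Vate \cite{VV} and Rothblum \cite{Ro} described the convex hull of the stable matchings of a finite market by linear inequalities, and Teo and Sethuraman \cite{TS} decomposed its points by quantiles. We extend their argument to arbitrary measures and a continuum of paths. For matchings with nonlinear transfers, existence and the lattice property are due to Demange and Gale \cite{DG} in finite markets, and to N\"oldeke and Samuelson \cite{NS} for compact spaces; the link with generated Jacobian equations is discussed in \cite[\S3.5]{GK}. The generating functions in \cite{NS} map $\mathbb R$ onto $\mathbb R$, whereas ellipsoids can collapse to segments. This collapse is the reason for \eqref{eH}.

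In Section 2 we treat a general generating function, then specialize to reflectors and prove Theorem \ref{t1}. Section 3 contains the proofs of Theorems \ref{t2} and \ref{t3}. In Section 4 we show that neither the functional of \cite{L} with the product coupling, nor a cost function on $\Omega\times\Omega^*$, can take the place of our linear problem.

\section{Formulation as a linear problem}

\subsection{Linear optimization}
In this subsection $U,V$ are compact metric spaces with Borel probability measures $\mu,\nu$, and $J$ is an open interval. We let $G$ be any continuous function on $E=U\times V\times J$ that is strictly increasing in $z$. The general constraint $\phi(x,y,u,v)\le0$ of \cite[\S2.1]{L} takes the form $u\le G(x,y,v)$ after a change of sign of $v$. We need no smoothness and no balance condition.

Define $\mathcal P(\mu,\nu)$, $\mathcal L$ and $\Lambda_\lambda$ as in Section 1. The equation $G(x,y,z)=r$ has at most one root $z$, so $\Lambda_\lambda$ is bounded and continuous by dominated convergence. For $\pi\in\mathcal P(\mu,\nu)$, Fubini's theorem gives
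\[
\int\Lambda_\lambda\,d\pi=\iiint\lambda\,\big[a_\pi(x,G(x,y,z))-b_\pi(y,z)\big]\,dz\,d\mu\,d\nu .
\]
Hence $\pi\in\mathcal L$ if and only if
\begin{equation}\label{elin}
\int\Lambda_\lambda\,d\pi\ge0\qquad\text{for all }0\le\lambda\in C_c(E).
\end{equation}

\begin{definition}
A \emph{stable triple} $(u,v,\gamma)$ consists of Borel functions $u:U\to\mathbb R$, $v:V\to J$ and a coupling $\gamma$ of $\mu,\nu$ such that
\[
u(x)\le G(x,y,v(y))\quad\text{on }U_0\times V_0
\]
for some sets $U_0,V_0$ of full measure, with equality $\gamma$-a.e. Its \emph{lift} is the image of $\gamma$ under $(x,y)\mapsto(x,y,v(y))$.
\end{definition}

For $0<t<1$, the $t$-quantile of a probability measure $\alpha$ on $\mathbb R$ is $\min\{r:\alpha(-\infty,r]\ge t\}$. We use the following standard fact \cite{Ru}. If $r$ has law $\alpha$, and $\theta$ is independent of $r$ and uniform on $(0,1)$, then
\[
\tau=(1-\theta)\,\alpha(-\infty,r)+\theta\,\alpha(-\infty,r]
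\]
is uniform on $(0,1)$, and almost surely $r$ is the $\tau$-quantile of $\alpha$.

\begin{lemma}\label{lrank}
Let $\pi\in\mathcal P(\mu,\nu)$ and let $r,s$ be real Borel functions on $E$. Let $\alpha_x$ be the conditional law of $r$ given $x$, and $\beta_y$ that of $s$ given $y$. Denote their $t$-quantiles by $u_t(x)$ and $v_t(y)$. Suppose that, $\pi$-a.e.,
\begin{equation}\label{erank}
\beta_y(-\infty,s]\le\alpha_x(-\infty,r],\qquad \beta_y(-\infty,s)\le\alpha_x(-\infty,r).
\end{equation}
Then $\pi=\int_0^1\pi_t\,dt$, where for a.e.\ $t$ the measure $\pi_t$ belongs to $\mathcal P(\mu,\nu)$ and is carried by $\{r=u_t(x),\ s=v_t(y)\}$.
\end{lemma}

\begin{proof}
On $E\times(0,1)$, with the measure $\pi\otimes d\theta$, put
\[
\tau=(1-\theta)\alpha_x(-\infty,r)+\theta\alpha_x(-\infty,r],\qquad
\tau'=(1-\theta)\beta_y(-\infty,s)+\theta\beta_y(-\infty,s].
\]
Apply the fact above conditionally on $x$. It shows that $(x,\tau)$ has law $\mu\otimes dt$ and that $r=u_\tau(x)$ almost surely. Likewise $(y,\tau')$ has law $\nu\otimes dt$ and $s=v_{\tau'}(y)$. By \eqref{erank}, $\tau'\le\tau$. Both have mean $1/2$, so $\tau=\tau'$ almost surely.

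Let $\pi_t$ be the conditional law of $(x,y,z)$ given $\tau=t$. Since $\tau$ is independent of $x$, and also independent of $y$, the marginals of $\pi_t$ are $\mu$ and $\nu$ for a.e.\ $t$. The identities $r=u_\tau(x)$ and $s=v_\tau(y)$ give the last assertion.
\end{proof}

\begin{lemma}\label{ldec}
The set $\mathcal L$ consists exactly of the averages $\int_0^1\pi_t\,dt$ of lifts of stable triples $(u_t,v_t,\gamma_t)$, and its extreme points are lifts. For a given $\pi\in\mathcal L$, one can take for $u_t(x)$ and $v_t(y)$ the $t$-quantiles of $a_\pi(x,\cdot)$ and $b_\pi(y,\cdot)$.
\end{lemma}

\begin{proof}
For the lift of a stable triple, $a_\pi(x,r)=\mathbf 1_{\{u(x)\le r\}}$ and $b_\pi(y,z)=\mathbf 1_{\{v(y)\le z\}}$. On $U_0\times V_0$, the inequality $v(y)\le z$ implies $u(x)\le G(x,y,z)$. So lifts belong to $\mathcal L$, and by \eqref{elin} so do their averages.

Conversely, let $\pi\in\mathcal L$, and define $\alpha_x,\beta_y$ as in Lemma \ref{lrank} with $r=G$ and $s=z$. By right continuity in $z$, for $\mu\otimes\nu$-a.e.\ $(x,y)$ the measures $\alpha=\alpha_x$, $\beta=\beta_y$ satisfy
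\begin{equation}\label{eord}
\beta(-\infty,z]\le\alpha(-\infty,G(x,y,z)]\qquad\text{for all }z\in J.
\end{equation}
Since $\pi$ may live over a $\mu\otimes\nu$-null set, we must first extend this to a product $U_0\times V_0$.

Let $\mathcal M$ be the Polish space of probability measures on $\mathbb R$ with the weak topology. The set $F$ of points $((x,\alpha),(y,\beta))$ in $(U\times\mathcal M)\times(V\times\mathcal M)$ satisfying \eqref{eord} is closed. Indeed, for a convergent sequence in $F$ and $z<z'<z''$ in $J$,
\begin{align*}
\beta(-\infty,z]&\le\liminf_k\beta_k(-\infty,z')\\
&\le\limsup_k\alpha_k(-\infty,G(x_k,y_k,z')]\le\alpha(-\infty,G(x,y,z'')],
\end{align*}
and we let $z''\downarrow z$. Let $\tilde\mu,\tilde\nu$ be the laws of $(x,\alpha_x)$ and $(y,\beta_y)$. The closed set $F$ has full $\tilde\mu\otimes\tilde\nu$-measure, so it contains $\supp\tilde\mu\times\supp\tilde\nu$. Thus \eqref{eord} holds on all of $U_0\times V_0$, where
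\[
U_0=\{x:(x,\alpha_x)\in\supp\tilde\mu\},\qquad V_0=\{y:(y,\beta_y)\in\supp\tilde\nu\}
\]
have full measure.

This gives the first inequality in \eqref{erank}. The second follows by applying \eqref{eord} at $z'\uparrow z$, because $G(x,y,z')<G(x,y,z)$. Lemma \ref{lrank} now provides measures $\pi_t\in\mathcal P(\mu,\nu)$ on which $z=v_t(y)$ and $G=u_t(x)$. On $U_0\times V_0$, \eqref{eord} gives
\[
\alpha_x(-\infty,G(x,y,v_t(y))]\ge\beta_y(-\infty,v_t(y)]\ge t,
\]
that is, $u_t(x)\le G(x,y,v_t(y))$. So $\pi_t$ is the lift of a stable triple.

Finally, if $\pi$ is extreme, the average of $\pi_t$ over any set of positive measure equals $\pi$. Hence $\pi_t=\pi$ for a.e.\ $t$.
\end{proof}

\begin{remark}
For $G=z+c(x,y)$, the constraint contains Kantorovich's optimality conditions. If $\pi\in\mathcal L$ has compact support, then by \eqref{eord} the means $\bar u(x),\bar v(y)$ of $\alpha_x,\beta_y$ satisfy $\bar u-\bar v\le c$ on $U_0\times V_0$. Also $\int\bar u\,d\mu-\int\bar v\,d\nu=\int c\,d\pi$. For a general $G$, quantiles take over the role of the means.
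\end{remark}

\subsection{Application to reflectors}
From now on $G$ is given by \eqref{eG}. Let $d_0=\max_{\Omega^*}|Y|$. The function $D$ is nonnegative and $2$-Lipschitz in each variable. It vanishes exactly when $Z$ lies on the segment $[O,Y]$, and
\begin{equation}\label{eD}
2|Z|-2d_0\le D(Z,Y)\le2|Z|\qquad (Y\in\Omega^*).
\end{equation}
Moreover $D(rX,Y)$ is nondecreasing in $r\ge0$, and for $z>0$ the difference $D(rX,Y)-z$ has the sign of $r-G(X,Y,z)$. In particular $G$ is strictly increasing in $z$.

Since $\Omega$ contains two directions, $\rho^*>0$ for every reflector. If $\rho$ is a weak solution, the support of a plan projects onto $\Omega$. So $T_\rho(X)$ is never empty, and
\begin{equation}\label{eenv}
\rho(X)=\min_{Y\in\Omega^*}G(X,Y,\rho^*(Y)).
\end{equation}
Let $\mathcal S_P$ be the set of weak solutions with $\rho(X_0)\ge|P|$. By \eqref{eenv}, this inequality is equivalent to $\rho^*\ge D(P,\cdot)$ on $\Omega^*$.

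We first compare our definition with that of \cite{KW,L}.

\begin{lemma}\label{lA}
If $\mu(A)=\nu(T_\rho(A))$ for all Borel sets $A\subset\Omega$, then $\rho$ is a weak solution. The converse holds if $\nu$ has a density on a $C^1$ hypersurface $\Sigma\supset\Omega^*$ and, for each $Y\in\Omega^*$, the reflector lies on one side of the tangent plane of $\Sigma$ at $Y$. In that case $\nu$-a.e.\ $Y$ belongs to $T_\rho(X)$ for exactly one $X=S(Y)$.
\end{lemma}

\begin{proof}
By Strassen's theorem \cite{St}, a closed relation $T$ carries a coupling of $\mu,\nu$ if $\mu(A)\le\nu(T(A))$ for all Borel $A$. This gives the first assertion.

For the converse, the Lipschitz function $\rho^*(Y)+|Y|$ is differentiable along $\Sigma$ at $\nu$-a.e.\ $Y$. Fix such a point, and let $Y\in T_\rho(X)$ and $Z=X\rho(X)$. Then $Z\ne Y$, and $|Z|+|Z-\cdot|$ touches that function from below at $Y$. This determines the tangential part of the unit vector $(Z-Y)/|Z-Y|$, and the hypothesis determines the sign of its normal part. A half-line from the focus $Y$ meets the ellipsoid $\{D(\cdot,Y)=\rho^*(Y)\}$ only once, so $X=S(Y)$ is unique. Every plan is therefore carried by the graph of $S$, and $\mu(A)=\nu(S^{-1}A)=\nu(T_\rho(A))$.
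\end{proof}

\begin{lemma}\label{lreg}
The lifts of stable triples are exactly the lifts of weak solutions.
\end{lemma}

\begin{proof}
A weak solution with plan $\gamma$ gives the stable triple $(\rho,\rho^*,\gamma)$. Conversely, let $(u,v,\gamma)$ be stable. Since $G>0$, we may assume $u>0$ on $U_0$. The points $Xu(X)$, $X\in U_0$, lie inside one ellipsoid, and $U_0$ is dense in $\Omega$. Hence
\[
w(Y)=\sup_{X\in U_0}D(Xu(X),Y),\qquad \rho(X)=\min_{Y\in\Omega^*}G(X,Y,w(Y))
\]
are finite, positive and continuous. We have $w\le v$ on $V_0$ and $u\le\rho$ on $U_0$. Therefore, $\gamma$-a.e.,
\[
u(X)\le\rho(X)\le G(X,Y,w(Y))\le G(X,Y,v(Y))=u(X).
\]
So $v=w$ and $\rho(X)=G(X,Y,w(Y))$ hold $\gamma$-a.e. On $\Omega^*$, the definition of $\rho$ gives $\rho^*\le w$, and $\rho\ge u$ gives $\rho^*\ge w$. Thus $\gamma$ is a plan of $\rho$, with the same lift.
\end{proof}

The next lemma shows that \eqref{eH} prevents the ellipsoids from collapsing.

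\begin{lemma}\label{lcomp}
Assume \eqref{eH}. Let $\sigma_k$ be probability measures on $\Omega\times\Omega^*\times[0,C]$ whose first two marginals converge weakly to $\mu,\nu$. Let $w_k\ge D(P,\cdot)$ be uniformly bounded $2$-Lipschitz functions on $\Omega^*$, and let $h_k\to0$. Suppose that for all $(X,Y,r)\in\supp\sigma_k$,
\[
D(rX,\cdot)\le w_k\ \text{ on }\Omega^*,\qquad w_k(Y)\le D(rX,Y)+h_k .
\]
Then a subsequence of $w_k$ converges uniformly to $\rho^*$ for some $\rho\in\mathcal S_P$.
\end{lemma}

\begin{proof}
Along a subsequence, $w_k\to w$ uniformly and $\sigma_k\to\sigma$ weakly. Then $w\ge D(P,\cdot)$. Each $(X,Y,r)\in\supp\sigma$ is a limit of points of $\supp\sigma_k$, so it satisfies
\begin{equation}\label{elim}
D(rX,\cdot)\le w\ \text{ on }\Omega^*,\qquad D(rX,Y)=w(Y).
\end{equation}
Every zero of $w$ lies on the half-line $H=\{tP:t\ge1\}$. Suppose that $w(Y')=0$ for some $Y'$, and let $(X,Y,r)\in\supp\sigma$ with $X\ne X_0$. Then $rX\in[O,Y']$, which forces $r=0$. Hence $w(Y)=0$ and $Y\in H$. It follows that $1\le\mu(\{X_0\})+\nu(H)$, contrary to \eqref{eH}.

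So $w>0$, and $\rho=\min_YG(\cdot,Y,w(Y))$ is positive and continuous, with $\rho^*\le w$. By \eqref{elim}, $r=\rho(X)$ on $\supp\sigma$. This support projects onto $\Omega^*$, so $\rho^*=w$, and the $(X,Y)$-marginal of $\sigma$ is a plan of $\rho$.
\end{proof}

\subsection{Finite linear programs}
Take $X_i,Y_j,h$ as in Section 1, and put $R=|P|+d_0+1$ and $m=\lfloor2R/h\rfloor+1$. A \emph{path} is now a triple $p=(i,j,k)$ with $1\le i,j\le N$ and $1\le k\le m$. We write
\[
z_p=D(P,Y_j)+kh,\qquad r_p=G(X_i,Y_j,z_p).
\]
Order the paths with first index $i$ lexicographically by $(r_p,j)$, and call this order $\preceq_i$. Order those with second index $j$ lexicographically by $(z_p,i)$, and call this order $\preceq^j$. Both are total orders. The finite problem is
\begin{equation}\label{eLP}
\begin{gathered}
\text{minimize }\sum_pz_p\pi_p\quad\text{subject to}\quad \pi_p\ge0,\quad\sum_{j,k}\pi_{ijk}=\sum_{i,k}\pi_{ijk}=\frac1N,\\
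\sum_{q\preceq^jp}\pi_q\le\sum_{q\preceq_ip}\pi_q\quad\text{for every }p=(i,j,k).
\end{gathered}
\end{equation}
Its feasible set is a stable matching polytope. In the next proof we use the deferred acceptance procedure of Gale and Shapley \cite{GS}, on a grid as in \cite{CK}.

\begin{lemma}\label{lfin}
Problem \eqref{eLP} is feasible, and there are numbers $v_j\le2R$ such that every minimizer is carried by the paths with $z_p=v_j$. They satisfy
\begin{equation}\label{etouch}
\min_j\big(v_j-D(P,Y_j)\big)=h.
\end{equation}
Moreover, there are a permutation $i\mapsto j(i)$ and numbers $0<r_i\le R+d_0$ with
\begin{equation}\label{eapp}
D(r_iX_i,Y_{j(i)})=v_{j(i)},\qquad D(r_iX_i,Y_j)\le v_j+h\quad\text{for all }i,j.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{matching} is a set of $N$ paths containing exactly one path $p_i$ with first index $i$, and exactly one path $p^j$ with second index $j$, for all $i,j$. Its uniform measure is feasible if and only if
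\begin{equation}\label{estab}
p^j\preceq^jp\ \Longrightarrow\ p_i\preceq_ip\qquad\text{for every }p=(i,j,k).
\end{equation}
We then call the matching \emph{stable}.

Let $\pi$ be feasible. Apply Lemma \ref{lrank} with $U=V=\{1,\dots,N\}$, taking for $r$ and $s$ the positions of a path in its two orders. The first inequality in \eqref{erank} is the constraint in \eqref{eLP}. The second follows on subtracting $\pi_p$ from both sides. Thus $\pi$ is an average of uniform measures on matchings in which $p_i$ and $p^j$ are the $t$-quantiles of the conditional laws of $\pi$. If $p^j\preceq^jp$, then $t\le N\sum_{q\preceq^jp}\pi_q\le N\sum_{q\preceq_ip}\pi_q$, so $p_i\preceq_ip$. These matchings are therefore stable.

Next we construct one stable matching. As long as some $i$ has no path on hold, one such $i$ offers its $\preceq_i$-first path $(i,j,k)$ not offered before. The index $j$ holds the $\preceq^j$-last path offered to it so far, and rejects any other. Whenever $i$ has to make an offer, fewer than $N$ paths are held, so some $j_0$ has received no offer. The path $(i,j_0,1)$ is then still available. Hence $i$ can make an offer $p$, and by \eqref{eD},
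\[
r_p\le G\big(X_i,Y_{j_0},D(P,Y_{j_0})+h\big)\le R,\qquad z_p\le2R.
\]
No path is offered twice, so the procedure ends with a matching. If $p\prec_ip_i$, then $p$ was offered and rejected, so $p\prec^jp^j$. This is \eqref{estab}. The final offer is the first one received by its index $j$, so it has $k=1$.

Now choose a stable matching with the least value of the functional, and let $v_j=z_{p^j}$. Take any other stable matching, with values $v_j'$, and decompose the midpoint of the two. For $t<1/2$ we obtain a stable matching with values $\min\{v_j,v_j'\}$. By minimality, $v_j\le v_j'$ for all $j$. Hence every feasible $\pi$ is carried by $\{z_p\ge v_j\}$, and every minimizer by $\{z_p=v_j\}$. Comparison with the matching constructed above gives $v_j\le2R$ and \eqref{etouch}.

Finally let $r_i=r_{p_i}$, and let $j(i)$ be the second index of $p_i$. The first relation in \eqref{eapp} holds by definition, and $r_i\le R+d_0$ by \eqref{eD}. As $v_j\le2R<mh$, for all $i,j$ there is a path $p=(i,j,k)$ with $z_p=v_j+h$. It comes after $p^j$, so $r_i\le r_p$ by \eqref{estab}. This is the second relation.
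\end{proof}

\begin{lemma}\label{lex}
Assume \eqref{eH}. Every sequence $N\to\infty$ has a subsequence along which $\max_j|v_j-\rho^*(Y_j)|\to0$, for some weak solution $\rho$ with $\rho(X_0)=|P|$.
\end{lemma}

\begin{proof}
Put $w_N=\max\{D(P,\cdot),\max_iD(r_iX_i,\cdot)\}$. By Lemma \ref{lfin}, $v_j\le w_N(Y_j)\le v_j+h$. Apply Lemma \ref{lcomp} to $w_N$ and the empirical measures of the points $(X_i,Y_{j(i)},r_i)$. Along a subsequence, $w_N\to\rho^*$ with $\rho\in\mathcal S_P$. By \eqref{etouch}, $\rho^*(Y)=D(P,Y)$ for some $Y\in\Omega^*$. Hence $\rho(X_0)\le G(X_0,Y,\rho^*(Y))=|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (i) follows from Lemmas \ref{ldec} and \ref{lreg}. Consequently $\mathcal L_P$ is the set of averages of lifts of elements of $\mathcal S_P$, and
\begin{equation}\label{einf}
\inf_{\mathcal L_P}I=\inf_{\rho\in\mathcal S_P}\int\rho^*\,d\nu .
\end{equation}
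One infimum is attained if and only if the other is.

Suppose that $\rho$ attains the infimum on the right, and let $\rho_1\in\mathcal S_P$. Decompose the midpoint of a lift of $\rho$ and a lift of $\rho_1$ by Lemma \ref{ldec}. For $t<1/2$ we have $v_t=\min\{\rho^*,\rho_1^*\}$, so this function equals $\rho_2^*$ on $\Omega^*$ for some $\rho_2\in\mathcal S_P$. Minimality and continuity give $\rho^*\le\rho_1^*$ on $\Omega^*$. By \eqref{eenv}, $\rho\le\rho_1$, and $\int\rho_1^*\,d\nu=\int\rho^*\,d\nu$ only if $\rho_1=\rho$. So $\rho$ is the least element of $\mathcal S_P$. The minimizers of $I$ are the averages of lifts of $\rho$, and these are again lifts of $\rho$.

Assume \eqref{eH}. By Lemma \ref{lex}, $\mathcal S_P$ is not empty. Let $\rho_k$ be a minimizing sequence in \eqref{einf}. The functions $\rho_k^*$ are positive and $2$-Lipschitz with bounded integrals, so they are uniformly bounded on $\Omega^*$. By \eqref{eD}, the $\rho_k$ are uniformly bounded too. Apply Lemma \ref{lcomp} with $w_k=\rho_k^*$, $h_k=0$, and $\sigma_k$ the image of a plan under $(X,Y)\mapsto(X,Y,\rho_k(X))$. It shows that the infimum is attained at some $\rho$. This solution lies below the one in Lemma \ref{lex}, so $\rho(X_0)=|P|$. We have proved (iii) and the sufficiency in (ii).

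For the necessity, suppose that \eqref{eH} fails and that the infimum is attained. Then $\mathcal S_P$ has a least element $\rho$. Put
\[
r_1=\rho(X_0),\qquad H_r=\{tX_0:t\ge r\},\qquad\kappa(r)=\mu(\{X_0\})+\nu(H_r).
\]
If $|P|\le r<r_1$, no weak solution passes through $rX_0$, so $\kappa(r)\ge1$ by Lemma \ref{lex}. Since $\kappa$ is left continuous and $\kappa(|P|)\ge1$, we get $\kappa(r_1)\ge1$. Let $\gamma$ be a plan of $\rho$, and let
\[
K_0=\supp\gamma\cap\{X=X_0\},\qquad K_1=\supp\gamma\cap\{Y\in H_{r_1}\}.
\]
These compact sets are disjoint, because $D(r_1X_0,Y)=0<\rho^*(Y)$ on $H_{r_1}$. Their masses add up to $\kappa(r_1)\ge1$, so they partition $\supp\gamma$. In particular $\Omega'=\Omega\setminus\{X_0\}$ is compact.

Let $\mu',\nu'$ be the normalized marginals of $\gamma|_{K_1}$. Then $\supp\mu'=\Omega'$ and $\supp\nu'\subset H_{r_1}$. Choose $X'\in\Omega'$. If $\Omega'\ne\{X'\}$, then $\rho|_{\Omega'}$ is a weak solution for $\mu',\nu'$, and \eqref{eH} holds for these measures at the point $\frac12\rho(X')X'$. By (iii) they have a weak solution $\rho'\le\rho$ through that point, with a plan $\gamma'$. If $\Omega'=\{X'\}$, take $\rho'=\rho/2$ and $\gamma'=\mu'\otimes\nu'$.

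Extend $\rho'$ to $\Omega$ by $\rho'(X_0)=r_1$. This does not change $(\rho')^*$ on $H_{r_1}$, so $\gamma'$ is carried by the graph of $T_{\rho'}$. That graph also contains $K_0$, since $\rho'\le\rho$ with equality at $X_0$. Hence $\gamma|_{K_0}+\gamma(K_1)\gamma'$ is a plan of $\rho'$. Thus $\rho'\in\mathcal S_P$ and $\rho'(X')<\rho(X')$, a contradiction.
\end{proof}

\section{Derivation of duality and of the error estimate}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\rho$ be the solution in Theorem \ref{t1}(iii), and let $0<\varepsilon\le\min_{\Omega^*}\rho^*$. A minimizer $\pi_0$ is carried by
\[
E'=\big\{(X,Y,z)\in E:\ z\ge\max\{\varepsilon,D(P,Y)\}\big\}.
\]
Integrating \eqref{edual} against $\pi_0$ and using \eqref{elin}, we see that the supremum is at most $I(\pi_0)$.

For the converse, let $\mathcal C$ be the convex cone of bounded continuous functions
\[
\zeta=\varphi(X)+\psi(Y)+\Lambda_\lambda,\qquad\text{where }\int\varphi\,d\mu=\int\psi\,d\nu=0,\quad\lambda\ge0.
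\]
By \eqref{elin}, a probability measure $\pi$ on $E'$ lies in $\mathcal L_P$ if and only if $\int\zeta\,d\pi\ge0$ for all $\zeta\in\mathcal C$.

Fix $c<I(\pi_0)$. The probability measures on $E'$ with $I\le c$ form a weakly compact set, because $z$ has compact sublevel sets in $E'$. This set does not meet $\mathcal L_P$. It is therefore covered by finitely many open sets $\{\int\zeta_i\,d\pi<-1\}$, with $\zeta_1,\dots,\zeta_k\in\mathcal C$. As $\pi$ ranges over the probability measures on $E'$ with $I(\pi)<\infty$, the vectors
\[
\Big(c-I(\pi),\ 1+\int\zeta_1\,d\pi,\ \dots,\ 1+\int\zeta_k\,d\pi\Big)
\]
thus form a convex set disjoint from $[0,\infty)^{k+1}$. By separation there are $\theta_0,\dots,\theta_k\ge0$, not all zero, such that for all these $\pi$,
\[
\theta_0\big(c-I(\pi)\big)+\sum_{i\ge1}\theta_i\Big(1+\int\zeta_i\,d\pi\Big)\le0 .
\]
Taking $\pi=\pi_0$ shows that $\theta_0>0$, so we may assume $\theta_0=1$. Taking Dirac masses gives $c+\sum_{i\ge1}\theta_i\zeta_i\le z$ on $E'$. This is \eqref{edual} for a triple $(\varphi,\psi,\lambda)$ of value $c$.
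\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The first assertion is part of Lemma \ref{lfin}. Since $\nu_N\to\nu$, the sets $\{Y_j\}$ converge to $\Omega^*$ in the Hausdorff distance. The convergence of $\rho_N$ then follows from Lemma \ref{lex} and \eqref{eenv}. Each limit $\rho^*$ is positive, so Lemma \ref{lex} also shows that $C^{-1}\le v_j\le C$, uniformly in $N$ and $j$.

To prove \eqref{erate}, we use the fact that the gradient of a convex function oscillates little on average, as in \cite{CDM}. The functions
\[
\Phi_j(Z)=\frac{2\big((v_j+|Y_j|)|Z|-\langle Z,Y_j\rangle\big)}{v_j(v_j+2|Y_j|)},\qquad\Phi=\max_j\Phi_j
\]
are convex, positively $1$-homogeneous and $C$-Lipschitz on $\mathbb R^{n+1}$. On $\mathbb S^n$ they equal $1/G(\cdot,Y_j,v_j)$ and $1/\rho_N$, and they are at least $C^{-1}$. By \eqref{eapp}, for all $i,j$,
\[
\Phi_{j(i)}(X_i)=\frac1{r_i}\ge\frac1{G(X_i,Y_j,v_j+h)}\ge\Phi_j(X_i)-Ch.
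\]

Choose a random triple $(X,i,Y)$, where $X$ has law $\mu$, $i$ is uniform and $Y$ has law $\nu$, such that
\[
\mathbb E|X-X_i|=W_1(\mu,\mu_N),\qquad\mathbb E|Y-Y_{j(i)}|=W_1(\nu,\nu_N).
\]
Let $\gamma_N$ be the law of $(X,Y)$. Write $j=j(i)$ and $s=\Phi(X)-\Phi_j(X)\ge0$. Then $\mathbb Es\le C\delta_N$.

Almost surely $\Phi$ is differentiable at $X$. Let $e$ be a coordinate vector, $\tau>0$, and $Z=tX$ with $1\le t\le2$. Convexity and homogeneity give
\[
\Phi(Z\pm\tau e)\ge\Phi(Z)-2s\pm\tau\partial_e\Phi_j(X),\qquad
\Phi(Z\mp\tau e)\ge\Phi(Z)\mp\tau\partial_e\Phi(X).
\]
Adding these inequalities, we obtain
\[
\tau|\partial_e\Phi_j(X)-\partial_e\Phi(X)|\le2s+\big[\Phi(Z+\tau e)+\Phi(Z-\tau e)-2\Phi(Z)\big].
\]
The bracket is nonnegative for all $Z\in\mathbb R^{n+1}$. Its integral over any segment parallel to $e$ is at most $2\operatorname{Lip}(\Phi)\tau^2$, so its integral over $[-2,2]^{n+1}$ is at most $C\tau^2$. Average over $t$, take expectations, and use the bound on the density of $\mu$. With $\tau=\sqrt{\delta_N}$ we get
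\[
\mathbb E|\nabla\Phi_j(X)-\nabla\Phi(X)|\le C(\delta_N/\tau+\tau)\le C\sqrt{\delta_N}.
\]

The $j$th ellipsoid reflects the ray $X$ at $X/\Phi_j(X)$, with normal $\nabla\Phi_j(X)$, and sends it to $Y_j$ after a bounded distance. The surface $\Gamma_{\rho_N}$ reflects it at $X/\Phi(X)$, with normal $\nabla\Phi(X)$. Both normals have length at least $C^{-1}$, by homogeneity. Hence
\[
\dist(Y,\mathcal R_N(X))\le|Y-Y_j|+Cs+C|\nabla\Phi_j(X)-\nabla\Phi(X)|,
\]
and \eqref{erate} follows on taking expectations.
\end{proof}

\section{Two counterexamples}

In this section $\Omega=\{X\in\mathbb S^n:x_{n+1}\ge1/2\}$, and $\mu$ is its normalized area measure.

First let $\Omega^*$ be a closed disc in $\{y_{n+1}=-1\}$ with the same area as $\Omega$, and let $\nu$ be its normalized area measure. The hypotheses of \cite[Theorem 1.1]{L} hold with $f=g=1$. Take the product coupling in that theorem, and replace its second potential $\eta$ by $v=\eta^{-1}+\sqrt{|Y|^2+\eta^{-2}}-|Y|$. The problem posed there is then to maximize
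\begin{equation}\label{eLiu}
\iint\log\frac{u(X)}{G(X,Y,v(Y))}\,d\mu\,d\nu
\end{equation}
over positive continuous $u,v$ with $u(X)\le G(X,Y,v(Y))$.

\begin{proposition}\label{p1}
If $\rho$ is a weak solution, no pair $(\rho,v)$ maximizes \eqref{eLiu}.
\end{proposition}

\begin{proof}
Suppose that $(\rho,v)$ is a maximizer. The constraint says $v\ge\rho^*$, so $v=\rho^*$ by strict monotonicity. By \eqref{eenv}, $\rho$ is Lipschitz. At an interior point $X$ of differentiability, $T_\rho(X)$ lies on the reflected ray, which meets the target plane only once. So the minimum in \eqref{eenv} is attained at a single point for a.e.\ $X$.

For $\xi\in C(\Omega^*)$ and small $|\epsilon|$, the functions $v_\epsilon=v+\epsilon\xi$ and $u_\epsilon=\min_YG(\cdot,Y,v_\epsilon(Y))$ satisfy the constraint. With $\ell=v(Y)+|Y|$,
\[
\partial_z\log G(X,Y,v(Y))=\frac{2\ell}{\ell^2-|Y|^2}-\frac1{\ell-\langle X,Y\rangle}.
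\]
Let $\gamma$ be a plan of $\rho$. We differentiate \eqref{eLiu} at $\epsilon=0$, using the uniqueness of the minimum point and dominated convergence. The terms that depend only on $Y$ cancel, and we get
\[
\int\frac{\xi(Y)\,d\gamma}{\ell-\langle X,Y\rangle}=\iint\frac{\xi(Y)\,d\mu\,d\nu}{\ell-\langle X,Y\rangle}.
\]
Let $\bar X=\int X\,d\mu=\kappa e_{n+1}$, where $\kappa<1$. By Lemma \ref{lA} and Jensen's inequality, for $\nu$-a.e.\ $Y$,
\[
\frac1{\ell-\langle S(Y),Y\rangle}=\int\frac{d\mu(X)}{\ell-\langle X,Y\rangle}\ge\frac1{\ell-\langle\bar X,Y\rangle}.
\]
Thus $\langle X-\bar X,Y\rangle\ge0$ on $\supp\gamma$. But this support contains a point with $X=e_{n+1}$, and there $\langle X-\bar X,Y\rangle=\kappa-1<0$.
\end{proof}

One might still hope to eliminate $z$ from Theorem \ref{t1} by means of a cost function that depends on $P$. This is impossible. The obstruction is the crossing of cell boundaries used by Mingazov \cite[Theorem 6.1]{M}. We add a third target point in order to keep $P$ on the reflector.

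\begin{proposition}\label{p2}
Let $n\ge2$, $P=e_{n+1}$, and let $\Omega^*$ consist of
\[
Y_0=-e_{n+1},\qquad Y_1=-5e_1-e_{n+1},\qquad Y_2=-3e_1+4e_2-e_{n+1}.
\]
There is no $c\in C(\Omega\times\Omega^*)$ such that, for every $\nu$ with support $\Omega^*$, the $c$-optimal couplings are exactly the plans of the weak solutions through $P$.
\end{proposition}

\begin{proof}
Let $X_*=e_1\sin\theta+e_{n+1}\cos\theta$ with $\theta>0$ small. Then $X_*\notin\operatorname{span}\{Y_1,Y_2\}$. Also $D(X_*,Y_0)<D(P,Y_0)$, while $D(X_*,Y_j)>D(P,Y_j)$ for $j=1,2$. For $r$ near $1$ put
\[
z_0=D(P,Y_0),\qquad z_j=D(rX_*,Y_j)\quad(j=1,2),\qquad\rho_r=\min_jG(\cdot,Y_j,z_j).
\]
This reflector passes through $P$ and sends the rays near $e_{n+1}$ to $Y_0$. By \eqref{eG}, a ray $X$ near $X_*$ goes to $Y_1$ or $Y_2$ according to the sign of $\langle X-X_*,\xi_r\rangle$, where
\[
\xi_r=Y_2/q_2-Y_1/q_1,\qquad q_j=z_j(z_j+2|Y_j|).
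\]
So $\rho_r$ is a weak solution for a measure with support $\Omega^*$.

We have $|Y_1|=|Y_2|$ and $\langle X_*,Y_1\rangle\ne\langle X_*,Y_2\rangle$. Hence the ratio $q_1/q_2$, which is analytic in $r>0$ and tends to $1$ at infinity, never equals $1$. It therefore takes different values at some $r,r'$ near $1$. The tangential parts of $\xi_r$ and $\xi_{r'}$ at $X_*$ are then linearly independent. So there are nonempty open sets $W,W'\subset\Omega$ that $\rho_r$ sends to $Y_1,Y_2$ respectively, and $\rho_{r'}$ sends to $Y_2,Y_1$.

If both plans were $c$-optimal, cyclical monotonicity would give
\[
c(X,Y_1)+c(X',Y_2)=c(X,Y_2)+c(X',Y_1)\qquad\text{on }W\times W'.
\]
By exchanging part of the mass in the plan of $\rho_r$, we would obtain an optimal coupling that splits every ray of $W$ between $Y_1$ and $Y_2$. This is not the plan of any reflector, because by \eqref{eG} two ellipsoids with different second foci cannot agree on an open set of directions.
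\end{proof}

\begin{thebibliography}{99}

\bibitem{CDM} Carlier, G., Delalande, A. and M\'erigot, Q.,
Quantitative stability of the pushforward operation by an optimal transport map,
\textit{Found. Comput. Math.} 25 (2025).

\bibitem{CK} Crawford, V. P. and Knoer, E. M.,
Job matching with heterogeneous firms and workers,
\textit{Econometrica} 49 (1981), 437--450.

\bibitem{DG} Demange, G. and Gale, D.,
The strategy structure of two-sided matching markets,
\textit{Econometrica} 53 (1985), 873--888.

\bibitem{GS} Gale, D. and Shapley, L. S.,
College admissions and the stability of marriage,
\textit{Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{GlO} Glimm, T. and Oliker, V.,
Optical design of single reflector systems and the Monge--Kantorovich mass transfer problem,
\textit{J. Math. Sci.} 117 (2003), 4096--4108.

\bibitem{GO} Graf, T. and Oliker, V.,
An optimal mass transport approach to the near-field reflector problem in optical design,
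\textit{Inverse Problems} 28 (2012), 025001.

\bibitem{GK} Guillen, N. and Kitagawa, J.,
Pointwise estimates and regularity in geometric optics and other generated Jacobian equations,
\textit{Comm. Pure Appl. Math.} 70 (2017), 1146--1220.

\bibitem{KW} Karakhanyan, A. and Wang, X.-J.,
On the reflector shape design,
\textit{J. Differential Geom.} 84 (2010), 561--610.

\bibitem{KO} Kochengin, S. and Oliker, V.,
Determination of reflector surfaces from near-field scattering data,
\textit{Inverse Problems} 13 (1997), 363--373.

\bibitem{L} Liu, J.,
Light reflection is nonlinear optimization,
arXiv:1203.2350 (2012). Statements are quoted from this version.

\bibitem{M} Mingazov, A. A.,
When is an optical design problem a mass transfer problem?,
arXiv:2611.09219 (2026).

\bibitem{NS} N\"oldeke, G. and Samuelson, L.,
The implementation duality,
\textit{Econometrica} 86 (2018), 1283--1324.

\bibitem{Ro} Rothblum, U. G.,
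Characterization of stable matchings as extreme points of a polytope,
\textit{Math. Programming} 54 (1992), 57--67.

\bibitem{Ru} R\"uschendorf, L.,
On the distributional transform, Sklar's theorem, and the empirical copula process,
\textit{J. Statist. Plann. Inference} 139 (2009), 3921--3927.

\bibitem{St} Strassen, V.,
The existence of probability measures with given marginals,
\textit{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{TS} Teo, C.-P. and Sethuraman, J.,
The geometry of fractional stable matchings and its applications,
\textit{Math. Oper. Res.} 23 (1998), 874--891.

\bibitem{Tr} Trudinger, N. S.,
On the local theory of prescribed Jacobian equations,
\textit{Discrete Contin. Dyn. Syst.} 34 (2014), 1663--1681.

\bibitem{Tu} Turnquist, A. G. R.,
Convergence framework for monotone discretizations of prescribed Jacobian equations on unbounded subsets of Euclidean space,
arXiv:2612.12322 (2026).

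\bibitem{VV} Vande Vate, J. H.,
Linear programming brings marital bliss,
\textit{Oper. Res. Lett.} 8 (1989), 147--153.

\bibitem{W} Wang, X.-J.,
On the design of a reflector antenna II,
\textit{Calc. Var. Partial Differential Equations} 20 (2004), 329--341.

\end{thebibliography}

\end{document}
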